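\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=1in, bottom=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bbm,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\im}{\mathbf i}
\newcommand{\K}{\mathcal K}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\gNr}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\tail}{\mathsf p}
\newcommand{\err}{\mathsf r}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tran}{\top}
\newcommand{\cvweak}{\xrightarrow{\mathcal D}}
\newcommand{\cvprob}{\xrightarrow{\mathcal P}}
\newcommand{\dlp}{d_{\mathcal{LP}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
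\DeclareMathOperator{\rank}{rank}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\title{A necessary and sufficient condition for the joint CLT for top eigenvalues of separable long memory sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let
$$S_N(T)=\frac1N C_N^{1/2}ZT_nZ^*C_N^{1/2},$$
where the $N\times n$ matrix $Z$ is filled with independent copies of a standardized real or complex variable $\xi$, the matrix $C_N$ is positive semi-definite with bounded norm, and $T_n$ is the autocovariance matrix of a long memory process with exponent $\rho\in(0,1)$. In the regime $N/n\to r\in(0,\infty)$, we prove that the largest eigenvalues of $S_N(T)$ satisfy the joint CLT of the Gaussian model if and only if
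$$n^2\,\P\big(|\xi|^2>n\min(\sqrt n,\|T_n\|)\big)\to0 .$$
The critical moment is thus $\max(8/3,\,4/(2-\rho))$, which is always smaller than $4$. For non-Gaussian entries, the CLT had been proved by Tian for diagonal $C_N$, with four moments if $\rho<1/2$ and eight moments if $1/2\le\rho<3/4$.

We also find the exact condition for the first order asymptotics, and we obtain stable and Poisson limits for regularly varying tails below the threshold. If $T_n$ is replaced by a general matrix with separated top eigenvalues and a spectrum concentrating at zero, we prove the CLT under a finite fourth moment, with no diagonality or trace condition.
\end{abstract}

\section{Introduction}
\paragraph{Background and related work.}
Let $Z=(Z_{ik})$ be an $N\times n$ matrix whose entries are independent copies of a centered variable $\xi$ of variance one. Given deterministic positive semi-definite Hermitian matrices $C_N$ and $\Gamma_n$, put
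\begin{equation}\label{eq:model}
S_N(\Gamma):=\frac1N C_N^{1/2}Z\Gamma_nZ^*C_N^{1/2}.
\end{equation}
We are mainly interested in the case where $\Gamma_n$ is a Toeplitz matrix $T_n=(\gamma(k-l))_{k,l=1}^n$ with long memory. By this we mean that either
\begin{equation}\label{eq:LMg}
\gamma(k)=\frac{L(|k|)}{(1+|k|)^\rho},
\end{equation}
or
\begin{equation}\label{eq:LMf}
\gamma(k)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(x)e^{-\im kx}\dd x,\qquad \varphi(x)=\frac{L(1/|x|)}{|x|^{1-\rho}},
\end{equation}
for some $\rho\in(0,1)$ and some positive, locally bounded, slowly varying function $L$. The top eigenvalues of $T_n$ then diverge, and no gap separates a finite group of spikes from a bounded bulk.

Merlev\`ede, Najim and Tian \cite{MNT} proved a CLT for $\lambda_1(S_N(T))$ when $C_N=I$ and $\xi$ is Gaussian. Tian \cite{Tian} found the centering for general $C_N$, and proved a joint CLT for the $m$ largest eigenvalues in the following situations:
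\begin{itemize}[itemsep=0pt]
\item $C_N$ and $\Gamma_n$ are both diagonal and $\E|\xi|^6<\infty$. By invariance this covers $T_n$ for Gaussian $\xi$.
\item $C_N$ is diagonal, and either $\tr\Gamma_n=o(\sqrt n\|\Gamma_n\|)$ and $\E|\xi|^4<\infty$, or $\tr\Gamma_n^2=o(\sqrt n\|\Gamma_n\|^2)$ and $\E|\xi|^8<\infty$. This covers $T_n$ for $\rho<1/2$ and for $\rho<3/4$, respectively.
\end{itemize}
For non-Gaussian entries, non-diagonal $C_N$ and the range $\rho\ge3/4$ are left open in \cite[Section~6]{Tian}.

Several neighbouring models have been studied. Cai, Han and Pan \cite{CHP} treat divergent spikes over a bounded bulk with independent observations, and Zhang, Pan and Gao \cite{ZPG} treat unit root processes. For the spiked separable model, Ding and Yang \cite{DY21} located the outliers, and Wang and Qin \cite{WQ} recently obtained their fluctuations for non-diagonal matrices when all moments are finite. Ren, Han, Yang and Chen \cite{RHYC} proved a CLT for linear spectral statistics with non-diagonal matrices and four moments. The last three works need bounded matrices whose spectra do not concentrate at zero, so they apply neither to $T_n$ nor to $T_n/\|T_n\|$.

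At a soft edge, the exact tail condition for Tracy--Widom fluctuations is $x^4\P(|\xi|>x)\to0$ (Lee and Yin \cite{LY}, Ding and Yang \cite{DY18}). For heavier tails the top eigenvalues follow the largest entries \cite{Sos,ABP,DPS}. We know of no earlier criterion of this kind for $S_N(T)$.

\paragraph{Introduction to the results.}
Our main result, Theorem~\ref{th:main}, states that for every $\rho\in(0,1)$ and every admissible $C_N$, diagonal or not, the joint CLT for $S_N(T)$ is equivalent to
\begin{equation}\label{eq:tail}
n^2\,\P\big(|\xi|^2>n\min(\sqrt n,\|T_n\|)\big)\xrightarrow[n\to\infty]{}0 .
\end{equation}
The two terms of the minimum correspond to two obstructions. An entry with $|Z_{ik}|^2\gg n\|T_n\|$ creates a new top eigenvalue. An entry with $|Z_{ik}|^2\gg n^{3/2}$ moves the existing ones by more than their Gaussian fluctuations. When $\P(|\xi|>x)$ is regularly varying with index $-\alpha$, we identify the limit in all three open regions:
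\begin{center}
\begin{tabular}{lll}
tail index & scale of the fluctuations of $\lambda_j(S_N(T))/\lambda_j(T_n)$ & limit\\ \hline
$\alpha>\max(8/3,\,4/(2-\rho))$ & $n^{-1/2}$ & Gaussian\\
$4/(2-\rho)<\alpha<8/3$ & $n^{4/\alpha-2+o(1)}$ & $\alpha/2$-stable\\
$2<\alpha<4/(2-\rho)$ & $n^{4/\alpha-2+\rho+o(1)}$ & Poisson
\end{tabular}
\end{center}
For general $\Gamma_n$, Theorem~\ref{th:general} gives the CLT under $\E|\xi|^4<\infty$. It contains both results of \cite{Tian} listed above, and its moment assumption cannot be weakened.

As in \cite{Tian}, we approximate $\lambda_j(S_N(\Gamma))$ by a quadratic form in $Z$. We do not expand the remainder in moments. We view it as a smooth function of $Z$, bound its variance by the Efron--Stein inequality, and compare its mean with the Gaussian one by the interpolation and cumulant method of \cite{KKP,LP}. Every derivative of this function contains a spectral projection whose rank is bounded on average, and which is delocalized in the Toeplitz case. This lets the truncated fourth moment diverge at the rate allowed by \eqref{eq:tail}.

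\paragraph{Organizations.}
Section~\ref{sec:main} contains the statements. The estimates on $T_n$ are proved in Section~\ref{sec:toep}, and the approximation by a quadratic form in Section~\ref{sec:exp}. Sections~\ref{sec:suff} and~\ref{sec:nec} deal with sufficiency and necessity, and Section~\ref{sec:heavy} with heavy tails. A Gaussian computation is left to the appendix.

\paragraph{Notations.}
Limits are taken as $n\to\infty$ through all integers, with $N=N(n)$ and $N/n\to r\in(0,\infty)$. We often drop the indices $N,n$. Eigenvalues are listed in decreasing order. Those of $C$ are $c_i$. Those of $\Gamma$ are $t_k$, with orthonormal eigenvectors $u_k=(u_{k,1},\dots,u_{k,n})^\tran$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_p$ for the $\ell^p$ or $L^p$ norm, and $\dlp$ for the L\'evy--Prokhorov distance. For a projection $P$ we put $P^\perp=I-P$. We set
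$$X:=N^{-1/2}C^{1/2}Z\Gamma^{1/2},\qquad m_p:=\frac{\tr C^p}N,\qquad \tilde m_2:=\frac{\tr CC^\tran}N,\qquad \tail(x):=\P(|\xi|^2>x),$$
so that $S_N(\Gamma)=XX^*$. An event holds \emph{with high probability} if its probability is $1-o(1)$, and \emph{with overwhelming probability} if it is $1-o(n^{-M})$ for every $M$. The letters $K,c$ stand for positive constants that may change from line to line. Karamata's theorem and Potter's bounds are used as in \cite[Chapter~1]{BGT}. For the Efron--Stein, Gaussian Poincar\'e and Gaussian concentration inequalities, see \cite{BLM}.

\section{Main theorems}\label{sec:main}
\subsection{Spectral properties of Toeplitz matrices}
Throughout, $T_n$ is positive semi-definite and satisfies \eqref{eq:LMg} or \eqref{eq:LMf}. We put $h_n:=\|T_n\|$, and call $\Gamma_n=T_n/h_n$ the \emph{Toeplitz case}. In this case the $u_j$ are taken real. Let $\K^{(\rho)}$ be the integral operator on $L^2(0,1)$ with kernel $|x-y|^{-\rho}$. We shall use the following known facts.

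\begin{prop}[{\cite[Theorem~2.3]{MNT}, \cite[Propositions~2.1, 2.2 and Theorem~2.3]{Tian}}]\label{prop:known}
The operator $\K^{(\rho)}$ is compact and has infinitely many positive eigenvalues. They are simple, with continuous real normalized eigenfunctions $f_1,f_2,\dots$ One has $h_n\sim c\,n^{1-\rho}L(n)$ for some $c>0$, and $\lambda_j(T_n)/h_n\to\lambda_j(\K^{(\rho)})/\lambda_1(\K^{(\rho)})$ for each $j$. With a suitable choice of signs, $x\mapsto\sqrt n\,u_{j,\lceil nx\rceil}$ converges to $f_j$ in $L^2(0,1)$. Under \eqref{eq:LMg} this convergence is uniform.
\end{prop}

We add three quantitative estimates.

\begin{prop}\label{prop:toep}
In the Toeplitz case, let $\omega_n:=n^{-1}+h_n^{-2}$.
\begin{enumerate}[itemsep=0pt]
\item If $b\in(0,1)$ and $q=\lceil n^b\rceil$, then $t_{q+1}\le n^{-b(1-\rho)/2+o(1)}$.
\item $\max_k(\Gamma^2)_{kk}\le n^{o(1)}\omega_n$.
\item For each fixed $j$, $\|u_j\|_4^4=O(\omega_n)$. If $\rho\le1/2$, then $\|u_j\|_4^4=O(1/n)$.
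\end{enumerate}
\end{prop}

\subsection{Convergence of largest eigenvalues}
Our assumptions on $Z$ and $C_N$ are the following.
\begin{enumerate}[leftmargin=*,label={\bf A\arabic*}]
\item\label{A1} The $Z_{ik}$ are independent copies of a fixed real or complex variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$.
\item\label{A2} $\sup\|C_N\|<\infty$ and $\liminf m_1>0$.
\end{enumerate}
The spectral distribution of $C_N$ is not required to converge.

\begin{Th}\label{th:lln}
Under \ref{A1} and \ref{A2}, the following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $n^2\,\P(|\xi|^2>nh_n)\to0$.
\item For every $j\ge1$, $\lambda_j(S_N(T))/\lambda_j(T_n)-m_1\cvprob0$.
\item For some constant $K$, $\lambda_1(S_N(T))\le Kh_n$ with high probability.
\end{enumerate}
They imply that $\|X^*X-m_1\Gamma\|\cvprob0$ for $\Gamma=T_n/h_n$.
\end{Th}

\subsection{CLT for largest eigenvalues: Long memory case}
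Fix $m\ge1$. The centering is defined for every $\Gamma_n$ that satisfies the next two assumptions. Both hold in the Toeplitz case, by Proposition~\ref{prop:known}.
\begin{enumerate}[leftmargin=*,label={\bf A\arabic*},start=3]
\item\label{A3} For every $j$, $t_j\to a_j\ge0$ as $n\to\infty$, and $a_j\to0$ as $j\to\infty$.
\item\label{A4} $a_1>a_2>\dots>a_{m+1}$.
\end{enumerate}
Following \cite{Tian}, for $j\le m$ let $\theta_j$ be the largest real solution of
\begin{equation}\label{eq:theta}
\frac1N\sum_{i=1}^N\frac{c_i}{\theta_j-z_jc_i}=1,\qquad\text{where}\quad z_j:=\frac1N\sum_{k\ne j}\frac{t_k}{t_j-t_k}.
\end{equation}
Assumption \ref{A3} gives $\tr\Gamma=o(N)$, and \ref{A4} gives $z_j=O(\tr\Gamma/N)$. For $\theta>|z_j|\|C\|$, the left side of \eqref{eq:theta} decreases in $\theta$ and lies between the two numbers $m_1/(\theta\pm|z_j|\|C\|)$. Hence $\theta_j$ exists for large $n$, and
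\begin{equation}\label{eq:thetam}
\theta_j=m_1+O(\tr\Gamma/N)=m_1+o(1).
\end{equation}
Put
$$\Lambda_m(\Gamma):=\sqrt N\left(\frac{\lambda_j(S_N(\Gamma))}{\lambda_j(\Gamma_n)}-\theta_j\right)_{j=1}^m .$$
Neither $\theta_j$ nor $\Lambda_m$ changes when $\Gamma_n$ is rescaled, so this also defines $\Lambda_m(T)$.

\begin{Th}\label{th:main}
Let $T_n$ satisfy \eqref{eq:LMg} or \eqref{eq:LMf} with any $\rho\in(0,1)$. Under \ref{A1} and \ref{A2}, the following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The tail condition \eqref{eq:tail} holds.
\item For every $m\ge1$,
$$\dlp\Big(\Lambda_m(T),\ \gNr\big(0,(m_2+|\E\xi^2|^2\tilde m_2)I_m\big)\Big)\to0 .$$
\item There are bounded real sequences $\theta'_n$ and $\sigma_n$ such that
$$\dlp\Big(\sqrt N\big(\lambda_1(S_N(T))/h_n-\theta_n'\big),\ \gNr(0,\sigma_n^2)\Big)\to0 .$$
\end{enumerate}
\end{Th}

\begin{Rq}
Let $\alpha_*=\max(8/3,\,4/(2-\rho))$. If $\rho<1/2$, or if $L$ has a finite positive limit, then \eqref{eq:tail} reads
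$$x^{\alpha_*}\,\P(|\xi|>x)\to0\qquad(x\to\infty).$$
For any $L$, it holds as soon as $\xi$ has a moment of some order greater than $\alpha_*$. In particular four moments always suffice. If $C_N$ is real, then $\tilde m_2=m_2$ and the variance is the one found in \cite{Tian}.
\end{Rq}

\subsection{CLT for largest eigenvalues: General case}
\begin{Th}\label{th:general}
Assume \ref{A1}--\ref{A4} and $\E|\xi|^4<\infty$. Then $\dlp(\Lambda_m(\Gamma),\gNr(0,\Sigma))\to0$, where
$$\Sigma_{jl}=m_2\delta_{jl}+|\E\xi^2|^2\,\tilde m_2\,|u_j^\tran u_l|^2+\big(\E|\xi|^4-|\E\xi^2|^2-2\big)\frac1N\sum_{i=1}^NC_{ii}^2\sum_{k=1}^n|u_{j,k}|^2|u_{l,k}|^2 .$$
\end{Th}

\begin{Rq}
In this generality the fourth moment is necessary. If $C_N=I$ and $\Gamma_n=e_1e_1^*$, then $\Lambda_1(\Gamma)=N^{-1/2}\sum_i(|Z_{i1}|^2-1)$, which is tight only if $\E|\xi|^4<\infty$.
\end{Rq}

Both CLTs follow from one expansion for truncated entries. Let the $Z_{ik}$ now be independent copies of a centered variable $\xi_n$ of variance one, with $|\xi_n|\le\tau_n$. Put
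$$\kappa_n:=\E|\xi_n|^4,\qquad \beta_\infty:=\max_k\Gamma_{kk},\qquad \beta_2:=\Big(\sum_k\Gamma_{kk}^2\Big)^{1/2},\qquad w_n:=\max_k(\Gamma^2)_{kk}.$$
\begin{enumerate}[leftmargin=*,label={\bf B\arabic*}]
\item\label{B1} $\tau_n^2\beta_\infty/N\to0$ and $\ell_n:=\kappa_n\beta_2^2/N\to0$.
\item\label{B2} There are integers $q_n\to\infty$ such that $\varepsilon_n:=q_n(\tr\Gamma+\kappa_n\beta_\infty)/N\to0$, and such that for each $\epsilon>0$, $\|X\Pi^\perp\|\le\epsilon$ with overwhelming probability. Here $\Pi$ is the orthogonal projection on the span of $u_1,\dots,u_{q_n}$.
\item\label{B3} The sequence $\omega_n>0$ satisfies $\varepsilon_nw_n=o(\omega_n)$, and $\|u_l\|_4^4=O(\omega_n)$ for each fixed $l$.
\end{enumerate}

\begin{Th}\label{th:exp}
Assume \ref{A2}--\ref{A4} and \ref{B1}--\ref{B3}. Then $\|X^*X-m_1\Gamma\|\cvprob0$, and for $j\le m$,
$$\sqrt N\left(\frac{\lambda_j(S_N(\Gamma))}{t_j}-\theta_j\right)=\Yc_j+o_P\big(\sqrt{1+\kappa_n\omega_n}\big),\qquad \Yc_j:=\frac{u_j^*Z^*CZu_j-\tr C}{\sqrt N}.$$
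\end{Th}

\subsection{Limit laws below the threshold}
\begin{Th}\label{th:heavy}
Assume \ref{A1} and \ref{A2}, and let $\P(|\xi|>x)$ be regularly varying with index $-\alpha$. Put $\nu=\alpha/2$, and choose $d_n$ so that $n\,\tail(d_n)\sum_iC_{ii}^\nu\to1$.
\begin{enumerate}
\item If $4/(2-\rho)<\alpha<8/3$, then
$$\frac{Nn}{d_n}\left(\frac{\lambda_j(S_N(T))}{\lambda_j(T_n)}-m_1\right)_{j=1}^m\cvweak\left(\int_0^1f_j(x)^2\dd\mathcal L(x)\right)_{j=1}^m ,$$
where $\mathcal L$ is the stable L\'evy process with exponent $\Psi(t)=\int_0^\infty(e^{\im tx}-1-\im tx)\,\nu x^{-\nu-1}\dd x$.
\item If $2<\alpha<4/(2-\rho)$, then
$$\frac N{\gamma(0)d_n}\big(\lambda_j(S_N(T))\big)_{j=1}^m\cvweak\big(E_j^{-1/\nu}\big)_{j=1}^m ,$$
where $E_1<E_2<\cdots$ are the points of a Poisson process of rate one on $(0,\infty)$.
\end{enumerate}
\end{Th}

On the boundaries of these regions, Theorems~\ref{th:lln} and~\ref{th:main} still decide whether the first order asymptotics and the CLT hold. We do not identify the limit there when they fail.

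All the statements are homogeneous in $C$. In the proofs we therefore divide $C$ by $m_1$, and assume that $\tr C=N$.

\section{Proof of Proposition~\ref{prop:toep}}\label{sec:toep}
\paragraph{Item 1.} Let $p=n^{1-b/2}$ and split $T_n=T'+T''$ as follows. Under \eqref{eq:LMg}, $T'$ keeps the entries with $|k-l|\le p$. Under \eqref{eq:LMf}, $T'$ is the Toeplitz matrix with symbol $\varphi\ind_{|x|>1/p}$. Bounding $\|T'\|$ by the row sums, or by the supremum of the symbol, we get $\|T'\|\le p^{1-\rho}n^{o(1)}$. In both cases the entries of $T''$ are at most $p^{-\rho}n^{o(1)}$ in modulus. By Weyl's inequality,
$$\lambda_{q+1}(T_n)\le\|T'\|+q^{-1/2}\|T''\|_F\le p^{1-\rho}n^{o(1)}.$$
It remains to divide by $h_n=n^{1-\rho+o(1)}$.

\paragraph{Item 2.} We have $\gamma\in\ell^p$ whenever $p\ge2$ and $p>1/\rho$. This is clear under \eqref{eq:LMg}, and follows from the Hausdorff--Young inequality under \eqref{eq:LMf}. Moreover $(\Gamma^2)_{kk}\le h_n^{-2}\sum_{|l|<n}\gamma(l)^2$. If $\rho>1/2$, this is $O(h_n^{-2})$. If $\rho\le1/2$, H\"older's inequality bounds it by $K_ph_n^{-2}n^{1-2/p}$ for each $p>1/\rho$, hence by $n^{-1+o(1)}$.

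\paragraph{Item 3.} If $\rho>1/2$, then $\|u_j\|_4^4\le\|u_j\|_\infty^2\le t_j^{-2}\max_k(\Gamma^2)_{kk}=O(h_n^{-2})$. Let $\rho\le1/2$. Under \eqref{eq:LMg}, Proposition~\ref{prop:known} gives $\|u_j\|_\infty^2=O(1/n)$. Under \eqref{eq:LMf}, put $\hat u(x)=\sum_lu_{j,l}e^{\im lx}$, so that
$$\lambda_j(T_n)u_{j,k}=\frac1{2\pi}\int_{-\pi}^\pi\varphi(x)\hat u(x)e^{-\im kx}\dd x,\qquad 1\le k\le n.$$
Since $|\hat u|\le\sqrt n$, Karamata's theorem shows that the region $|x|\le1/n$ contributes at most $Kh_n/\sqrt n$ to each coordinate, hence at most $Kh_nn^{-1/4}$ to the $\ell^4$ norm. By the Hausdorff--Young and H\"older inequalities, the other region contributes at most
$$K\|\varphi\hat u\ind_{|x|>1/n}\|_{4/3}\le K\|\varphi\ind_{|x|>1/n}\|_4\|\hat u\|_2\le Kh_nn^{-1/4}.$$
The last step is Karamata's theorem, which applies because $4(1-\rho)>1$. As $\lambda_j(T_n)\ge ch_n$, the proof is complete. \qed

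\section{Proof of Theorem~\ref{th:exp}}\label{sec:exp}
\subsection{Some preparation}
Fix $j\le m$, and write $u=u_j$, $\Delta=X^*X-\Gamma$ and $\err=\sqrt{(1+\kappa\omega)/N}$. Choose $\eta>0$ such that $|a_l-a_j|>4\eta$ for all $l\ne j$. In particular $a_j>4\eta$. Put $\delta=\sqrt\eta/2$. Let $f$ be a smooth even real function such that $f(x)=x^2/2$ if $|x^2-a_j|\le\eta$, and $f(x)=0$ if $|x^2-a_j|\ge2\eta$. It vanishes in a neighbourhood of $[-2\delta,2\delta]$. We regard
$$H:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad F:=\tr f(H),\qquad Q:=\|Xu\|^2=t_j\Big(1+\frac{\Yc_j}{\sqrt N}\Big),\qquad \Phi:=F-Q$$
as functions of $Z\in\C^{N\times n}$. Let $\Ec$ be the open set $\{\|\Delta\|<\eta/2\}$. For large $n$, on $\Ec$, the eigenvalue $\lambda_j(X^*X)$ is within $\eta$ of $a_j$, and all the others are at distance more than $3\eta$ from $a_j$. Thus $F=\lambda_j(X^*X)$ on $\Ec$. There we denote by $v$ a corresponding unit eigenvector.

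Let $G$ be independent of $Z$, with i.i.d.\ standard complex Gaussian entries. We shall prove that $\|\Delta\|\cvprob0$ and that
\begin{align}
\var\Phi(Z)&=o(\err^2),\label{eq:var}\\
\E\Phi(Z)-\E\Phi(G)&=o(\err),\label{eq:mean}\\
\E\Phi(G)&=t_j(\theta_j-1)+o(N^{-1/2}).\label{eq:gauss}
\end{align}
The theorem follows from these by Chebyshev's inequality. The proof of \eqref{eq:gauss} is in Appendix~\ref{app}.

Put $x_i=C^{1/2}e_i$ and $y_k=\Gamma^{1/2}e_k$, and embed these vectors in $\C^{N+n}$ as $\bx_i=(x_i,0)$ and $\by_k=(0,y_k)$. Let $P$ be the spectral projection of $H$ for the set $\{|x|>\delta\}$. The Gram matrix of the family $(y_ky_k^*)_k$ is $(|\Gamma_{kl}|^2)_{k,l}$, and its row sums are at most $w$. Hence, for every $n\times n$ matrix $B$,
\begin{equation}\label{eq:bessel}
\sum_k|y_k^*By_k|^2\le w\|B\|_F^2 .
\end{equation}

\begin{lemma}\label{lem:Xi}
There is a function $\Xi\ge0$ on $\C^{N\times n}$ such that, for large $n$,
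\begin{gather}
\rank P\le K(1+\Xi),\qquad \sum_k\|P\by_k\|^4\le K(\omega+w\Xi),\label{eq:Xi1}\\
\ind_{\Ec^c}\le K\Xi,\qquad (Q-t_j)^2\le\Xi,\qquad \|vv^*-uu^*\|_F^2\le K\Xi\ \text{ on }\Ec.\label{eq:Xi2}
\end{gather}
For $Z^s=\sqrt s\,Z+\sqrt{1-s}\,G$, we have $\E\,\Xi(Z^s)\le K\varepsilon_n$ uniformly in $s\in[0,1]$, and $\|\Delta(Z^s)\|\cvprob0$.
\end{lemma}

\begin{proof}
Define
$$\Delta_1=\Delta-\Pi^\perp\Delta\Pi^\perp,\qquad \Omega=\{\|X\Pi^\perp\|^2\le\delta^2/2\},\qquad \Xi=\|\Delta_1\|_F^2+n\ind_{\Omega^c}.$$
For a vector $z$ with i.i.d.\ standardized entries and any matrix $A$, expanding the square gives
\begin{equation}\label{eq:qf}
\E|z^*Az-\tr A|^2\le2\|A\|_F^2+\E|z_1|^4\sum_a|A_{aa}|^2 .
\end{equation}
The entries of $Z^s$ are standardized, with fourth moment at most $K\kappa$. So, at $Z^s$,
$$\E|u_p^*\Delta u_l|^2\le\frac{Kt_pt_l}N\Big(1+\kappa\sum_k|u_{p,k}|^2|u_{l,k}|^2\Big).$$
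Sum over $p\le n$ and $l\le q_n$, using $\sum_pt_p|u_{p,k}|^2=\Gamma_{kk}$. This gives $\E\|\Delta_1\|_F^2\le2\E\|\Delta\Pi\|_F^2\le K\varepsilon_n$.

Next, $t_{q_n+1}\to0$ by \ref{A3}, and $\|G\|\le K\sqrt N$ with overwhelming probability. The bound on $\|X\Pi^\perp\|$ in \ref{B2} therefore holds for $G$, and by linearity for all $Z^s$. Since $\varepsilon_n\ge t_1/N$, we get $\E\Xi\le K\varepsilon_n$. We also get $\|\Delta\|\le\|\Delta_1\|_F+\|X\Pi^\perp\|^2+t_{q_n+1}\cvprob0$.

Fix $q_0$ with $a_{q_0+1}<\delta^2/2$, and let $\Pi_0$ be the projection on the span of $u_1,\dots,u_{q_0}$. Let $P_2$ be the spectral projection of $X^*X$ for $(\delta^2,\infty)$. Then $\rank P=2\rank P_2$ and $\|P\by_k\|=\|P_2y_k\|$. For large $n$, the matrix
$$M_0:=X^*X-\Delta_1=\Gamma\Pi+\Pi^\perp X^*X\Pi^\perp$$
commutes with $\Pi_0$, and $\|M_0\Pi_0^\perp\|\le\delta^2/2$ on $\Omega$. If $X^*Xv'=\lambda v'$ with $\lambda>\delta^2$, then $(\lambda-M_0)\Pi_0^\perp v'=\Pi_0^\perp\Delta_1v'$. Thus $\|\Pi_0^\perp v'\|\le2\delta^{-2}\|\Delta_1v'\|$ on $\Omega$. Summing the squares over an orthonormal eigenbasis of the range of $P_2$, and using the trivial bound $n$ on $\Omega^c$, we obtain
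$$\|\Pi_0^\perp P_2\|_F^2\le K\Xi .$$
Hence $\rank P_2\le q_0+K\Xi$. The matrix $B=\Pi_0^\perp P_2\Pi_0^\perp$ satisfies $\|B\|_F^2\le\tr B\le K\Xi$, and
$$\|P_2y_k\|^2\le2\sum_{l\le q_0}t_l|u_{l,k}|^2+2y_k^*By_k .$$
Now \eqref{eq:Xi1} follows from \ref{B3} and \eqref{eq:bessel}.

On $\Omega$ we have $\|\Pi^\perp\Delta\Pi^\perp\|\le\delta^2=\eta/4$, so $\|\Delta_1\|\ge\eta/4$ on $\Omega\cap\Ec^c$. This proves the first bound in \eqref{eq:Xi2}. The second follows from $\|(X^*X-t_j)u\|^2=\|\Delta_1u\|^2\le\Xi$. So does the third, because on $\Ec$ all eigenvalues of $X^*X$ except the $j$th are at distance at least $\eta$ from $t_j$.
\end{proof}

\subsection{Derivatives of $F$}
Let $\partial_{ik},\bar\partial_{ik}$ be the Wirtinger derivatives in the entry $(i,k)$. We denote by $|\nabla_{ik}^pF|$ the largest modulus of a derivative of order $p$ formed with these two operators. If $W=N^{-1/2}\bx_i\by_k^*$, then $\partial_{ik}H=W$, $\bar\partial_{ik}H=W^*$ and $\|W\|^2\le K\Gamma_{kk}/N$. Put
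$$\pi_{ik}:=\|WP\|_F^2+\|W^*P\|_F^2=\frac1N\big(C_{ii}\|P\by_k\|^2+\Gamma_{kk}\|P\bx_i\|^2\big).$$

\begin{lemma}\label{lem:der}
Let $p\in\{2,3,4\}$.
\begin{enumerate}
\item Each derivative of $F$ of order $p$ in the entry $(i,k)$ is an integral, against a complex measure of total variation at most $K$, of terms
\begin{equation}\label{eq:trace}
\tr(V_1U_1\cdots V_pU_p).
\end{equation}
Among the $V_l$ there is one $W$ for each $\partial_{ik}$, and one $W^*$ for each $\bar\partial_{ik}$. The $U_l$ are contractions, and $U_l=PU_lP$ for at least one $l$. The measure and the $U_l$ do not depend on $(i,k)$.
\item For large $n$, if $Z'$ is obtained from $Z$ by adding $\zeta$ to the entry $(i,k)$, with $|\zeta|\le2\tau_n$, then
$$|\nabla_{ik}^pF(Z')|\le K(\Gamma_{kk}/N)^{(p-2)/2}\,\pi_{ik}(Z).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The differential of $\tr f(H)$ in a direction $V$ is $\tr Vf'(H)$. Write $f'(H)=\int g(t)e^{\im tH}\dd t$ with $g$ in the Schwartz class. The differential of $e^{\im tH}$ is $\im t\int_0^1e^{\im stH}Ve^{\im(1-s)tH}\dd s$. By iteration, the $p$th differential of $\tr f(H)$ is an integral of terms \eqref{eq:trace}, in which the directions appear in some order and $U_l=e^{\im s_ltH}$. The total variation is at most $K\int|t|^{p-1}|g(t)|\dd t$. This formula extends to non-Hermitian directions by complex multilinearity.

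Now split each $U_l$ as $U_lP+U_lP^\perp$. The terms that contain only $P^\perp$ add up to the $p$th differential in the directions $P^\perp V_lP^\perp$. This differential is zero, because $f$ vanishes near $[-\delta,\delta]$, so that $\tr f(H+P^\perp VP^\perp)$ is constant for small Hermitian $V$. Item 1 follows.

By the Cauchy--Schwarz inequality at the factor containing $P$, each term \eqref{eq:trace} is at most $\|W\|^{p-2}\pi_{ik}$ in modulus. The same argument applies at $Z'$, with $P$ replaced by the spectral projection $P'$ of $H(Z')$ for $\{|x|>2\delta\}$. Let $V=W+W^*$. Since $\bx_i\perp\by_k$, we have $\pi_{ik}=\|VP\|_F^2$. It is therefore enough to show that $\|VP'\|_F\le2\|VP\|_F$.

Let $\bv$ be an eigenvector of $H(Z')=H+\zeta W+\bar\zeta W^*$ with eigenvalue $\mu$, where $|\mu|>2\delta$. Then $(\mu-H)P^\perp\bv=P^\perp(\zeta W+\bar\zeta W^*)\bv$, and $\|(\zeta W+\bar\zeta W^*)\bv\|=|\zeta|\|V\bv\|$. So $\|P^\perp\bv\|\le\delta^{-1}|\zeta|\|V\bv\|$, and
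$$\|V\bv\|\le\|VP\bv\|+\delta^{-1}|\zeta|\,\|V\|\,\|V\bv\|.$$
By \ref{B1}, $|\zeta|\|V\|\le\delta/2$ for large $n$, and then $\|V\bv\|\le2\|VP\bv\|$. We conclude by summing the squares over an orthonormal eigenbasis of the range of $P'$.
\end{proof}

Note that $\sum_i\|P\bx_i\|^4\le K\sum_i\|P\bx_i\|^2\le K\rank P$. By \eqref{eq:Xi1},
\begin{equation}\label{eq:pi2}
\kappa\sum_{i,k}\pi_{ik}^2\le\frac KN\big(\kappa\omega+\kappa w\Xi+\ell_n(1+\Xi)\big).
\end{equation}

\subsection{Proof of \eqref{eq:var}}
Fix $(i,k)$. Let $\phi(\zeta)$ be the value of $\Phi$ when $Z_{ik}$ is replaced by $\zeta$, and put $M_{ik}=\sup_{|\zeta|\le\tau_n}|\nabla^2\phi(\zeta)|$. Both $\nabla\phi(0)$ and $M_{ik}$ are independent of $Z_{ik}$. Taylor's formula gives
$$\E|\phi(Z_{ik})-\phi(0)|^2\le K\E|\nabla\phi(0)|^2+K\kappa\E M_{ik}^2\le K\E|\nabla\phi(Z_{ik})|^2+K\kappa\E M_{ik}^2 .$$
Since $Q$ is quadratic, Lemma~\ref{lem:der} with $p=3$ gives $M_{ik}\le|\nabla_{ik}^2\Phi|+K\tau_n(\beta_\infty/N)^{1/2}\pi_{ik}$. The expectation of \eqref{eq:pi2} is $O(\err^2)$. By the Efron--Stein inequality and \ref{B1},
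\begin{equation}\label{eq:ES}
\var\Phi\le K\,\E\sum_{i,k}|\nabla_{ik}\Phi|^2+K\kappa\,\E\sum_{i,k}|\nabla_{ik}^2\Phi|^2+o(\err^2).
\end{equation}

\paragraph{First derivatives.}
On $\Ec$ we have $\|X\|\le K$, and the perturbation formula for a simple eigenvalue gives
$$\partial_{ik}\Phi=N^{-1/2}\big(\Gamma^{1/2}(vv^*-uu^*)X^*C^{1/2}\big)_{ki}.$$
On $\Ec^c$ we use $\partial_{ik}F=N^{-1/2}\by_k^*f'(H)\bx_i$, which gives $\sum|\partial_{ik}F|^2\le K\rank P/N$, together with $\sum|\partial_{ik}Q|^2\le KQ/N$. In both cases Lemma~\ref{lem:Xi} yields
\begin{equation}\label{eq:grad}
\sum_{i,k}|\nabla_{ik}\Phi|^2\le K\Xi/N .
\end{equation}
So the first term of \eqref{eq:ES} is $o(1/N)$.

\paragraph{Second derivatives.}
We always have $|\nabla^2_{ik}F|\le K\pi_{ik}$ and $|\nabla_{ik}^2Q|\le K|u_{j,k}|^2/N$. By \eqref{eq:pi2}, \ref{B3} and $\P(\Ec^c)\le K\varepsilon_n$, the contribution of $\Ec^c$ to the second term of \eqref{eq:ES} is at most
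$$\frac KN\big(\kappa\omega\varepsilon_n+\kappa w\varepsilon_n+\ell_n\big)=o(\err^2).$$
On $\Ec$, perturb $X$ in the direction $E=\zeta N^{-1/2}x_iy_k^*$ with $|\zeta|=1$. If $(\lambda_l,v_l)$ are the eigenpairs of $X^*X$, the second derivative of $\Phi$ in this direction is
$$2\|Ev\|^2-2\|Eu\|^2+2\sum_{l\ne j}\frac{|v_l^*(E^*X+X^*E)v|^2}{\lambda_j-\lambda_l}.$$
Therefore
$$N|\nabla_{ik}^2\Phi|\le K\Big(|y_k^*(vv^*-uu^*)y_k|+\Gamma_{kk}|x_i^*Xv|^2+\|X^*x_i\|^2|y_k^*v|^2\Big).$$
We square the three terms and sum over $i,k$.
\begin{itemize}[itemsep=0pt]
\item The first sum is at most $KNw\Xi$, by \eqref{eq:bessel} and \eqref{eq:Xi2}.
\item The second is at most $K\beta_2^2$, because $\sum_i|x_i^*Xv|^2\le K$.
\item The third is at most $K\omega\|X\|_F^2+KNw\Xi$. Indeed $\sum_i\|X^*x_i\|^4\le K\min(\|X\|_F^2,N)$ and $|y_k^*v|\le\|P\by_k\|$, so \eqref{eq:Xi1} applies.
\end{itemize}
As $\E\|X\|_F^2=\tr\Gamma=o(N)$, the contribution of $\Ec$ is at most
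$$\frac KN\Big(\kappa w\varepsilon_n+\ell_n+\kappa\omega\frac{\tr\Gamma}N\Big)=o(\err^2).$$
This proves \eqref{eq:var}.

\subsection{Proof of \eqref{eq:mean}}
Since $\E Q(Z)=\E Q(G)=t_j$, we only have to compare the means of $F$. For $0<s<1$,
\begin{equation}\label{eq:interp}
\frac{\mathrm d}{\mathrm ds}\E F(Z^s)=\Re\sum_{i,k}\E\left[\Big(\frac{Z_{ik}}{\sqrt s}-\frac{G_{ik}}{\sqrt{1-s}}\Big)\partial_{ik}F(Z^s)\right].
\end{equation}
For a smooth function $\phi:\C\to\C$ we have
\begin{multline}\label{eq:cum}
\E\,\xi_n\phi(\xi_n)=\E\bar\partial\phi(\xi_n)+\E\xi_n^2\;\E\partial\phi(\xi_n)\\
+\frac12\sum_{p=0}^2\binom2p\E\big[\xi_n^{3-p}\bar\xi_n^{\,p}\big]\,\E\partial^{2-p}\bar\partial^p\phi(\xi_n)+O\Big(\kappa\sup_{|\zeta|\le\tau_n}|\nabla^3\phi(\zeta)|\Big).
\end{multline}
To check this, expand $\phi$, $\nabla\phi$ and $\nabla^2\phi$ at $0$, to orders two, one and zero respectively, and use $\E\xi_n=0$ and $\E|\xi_n|^3\le\sqrt\kappa\le\kappa$.

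In \eqref{eq:interp}, apply \eqref{eq:cum} to $Z_{ik}$ conditionally on the other variables, and apply Gaussian integration by parts to $G_{ik}$. The terms $\E\bar\partial_{ik}\partial_{ik}F$ cancel. By Lemma~\ref{lem:der} with $p=4$, the modulus of \eqref{eq:interp} is at most $K(J_2+J_3+J_4)$, where
$$J_2=\E\Big|\sum_{i,k}\partial_{ik}^2F\Big|,\qquad J_3=\sqrt\kappa\sum_{p=0}^2\E\Big|\sum_{i,k}\partial_{ik}^{3-p}\bar\partial_{ik}^pF\Big|,\qquad J_4=\frac\kappa N\sum_{i,k}\Gamma_{kk}\E\pi_{ik},$$
and everything is evaluated at $Z^s$.

To bound $J_2$ and $J_3$, we sum each term \eqref{eq:trace} over $(i,k)$ before taking the modulus. Below, $B,B',B''$ denote matrices of the form $(\by_k^*U\bx_i)_{k,i}$ or $(\bx_i^*U\by_k)_{k,i}$, with $U$ a contraction. They satisfy $\|B\|\le K$ and $\sum_i|B_{ki}|^2\le K\Gamma_{kk}$.

In $J_2$ the sums have the form $N^{-1}\sum B_{ki}B'_{ki}=N^{-1}\tr B^\tran B'$, where one of the two matrices has rank at most $\rank P$. Hence $J_2\le K\,\E\rank P/N\le K/N$.

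In $J_3$ there are two kinds of sums, each with the prefactor $N^{-3/2}$. If the three $V_l$ are equal, we get
$$\Big|\sum_{i,k}B_{ki}B'_{ki}B''_{ki}\Big|\le K\sum_k\Gamma_{kk}\le K\sqrt n\,\beta_2 .$$
Otherwise we get
$$\Big|\sum_{i,k}(\by_k^*U\by_k)\,B_{ki}\,(\bx_i^*U'\bx_i)\Big|\le\beta_2\,\|B\|\Big(\sum_iC_{ii}^2\Big)^{1/2}\le K\sqrt N\beta_2 .$$
Hence $J_3\le K\sqrt\kappa\,\beta_2/N=K\sqrt{\ell_n/N}$.

Finally, the Cauchy--Schwarz inequality and \eqref{eq:Xi1} give
$$J_4\le\frac{\kappa\beta_2}N\Big(\E\sum_k\|P\by_k\|^4\Big)^{1/2}+\frac{K\kappa\beta_2^2}{N^2}\,\E\rank P\le K\sqrt{\ell_n}\sqrt{\frac{\kappa\omega}N}+\frac{K\ell_n}N .$$
The three bounds are $o(\err)$, uniformly in $s$. Integrating over $s$ proves \eqref{eq:mean}. \qed

\section{Proofs of Theorem~\ref{th:general} and of sufficiency in Theorems~\ref{th:lln} and~\ref{th:main}}\label{sec:suff}
\subsection{Truncation and quadratic forms}
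Given $\tau_n\to\infty$, let $\mu$ and $\varsigma^2$ be the mean and variance of $\xi\ind_{|\xi|\le\tau_n}$. Put
$$\xi_n:=(\xi\ind_{|\xi|\le\tau_n}-\mu)/\varsigma,\qquad \vartheta_n:=\E|\xi|^2\ind_{|\xi|>\tau_n}.$$
For large $n$ we have $|\mu|\le\vartheta_n/\tau_n$, $0\le1-\varsigma\le2\vartheta_n$ and $|\xi_n|\le2\tau_n$. Moreover $\xi_n\to\xi$ in $L^2$, and also in $L^4$ if $\xi\in L^4$. Let $\hat Z$ and $\hat X$ be obtained by applying this transformation to every entry of $Z$. Outside an event of probability at most $Nn\,\tail(\tau_n^2)$, we have $Z_{ik}=\varsigma\hat Z_{ik}+\mu$ for all $i,k$, and therefore
\begin{equation}\label{eq:trunc}
\|X-\hat X\|\le K\vartheta_n\big(\|\hat X\|+\sqrt n/\tau_n\big).
\end{equation}

The next lemma is of a classical type; see \cite{BGK} for real variables. We give a proof that covers complex ones.

\begin{lemma}\label{lem:clt}
Let $z$ consist of $Nn$ independent copies of $\xi_n$. Let $A$ be Hermitian, with $\|A\|_F=O(1)$ and $\|A\|=O(n^{-1/2})$. Suppose that $\xi\in L^4$, or that $A$ has zero diagonal. Then $\dlp(z^*Az-\tr A,\gNr(0,\sigma_A^2))\to0$, where
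$$\sigma_A^2=\tr A^2+|\E\xi^2|^2\tr AA^\tran+(\E|\xi|^4-|\E\xi^2|^2-2)\sum_aA_{aa}^2 ,$$
and the last term is omitted when the diagonal is zero.
\end{lemma}

\begin{proof}
If $\xi_n$ is replaced by a standardized variable $\xi'$, the centered form changes in $L^2$ by at most $K\|\xi_n-\xi'\|_4$. If the diagonal is zero, it changes by at most $K\|\xi_n-\xi'\|_2$. Also, $\sigma_A^2$ is the variance of the form with entries distributed as $\xi$. Taking for $\xi'$ a standardized truncation of $\xi$ at a high fixed level, we reduce to a fixed bounded law.

Let $B$ be the strictly lower triangular part of $A$. By dyadic splitting, $B$ is a sum of $O(\log n)$ matrices, each made of blocks of $A$ lying in disjoint rows and columns. So $\|B\|\le K\|A\|\log n\to0$. The centered form is the sum of the martingale differences
$$D_a=A_{aa}(|z_a|^2-1)+2\Re\big(\bar z_a(Bz)_a\big).$$
They satisfy $\sum_a\E D_a^4\le K\sum_a((A^2)_{aa})^2\le K\|A\|^2\|A\|_F^2\to0$. Up to an additive constant, the sum of their conditional variances is a fixed linear combination of the real and imaginary parts of $\sum_aA_{aa}(Bz)_a$, $z^*B^*Bz$ and $z^\tran B^\tran Bz$. Each of these has variance at most $K\|B\|^2\|A\|_F^2\to0$. The martingale CLT \cite[Corollary~3.1]{HH} thus applies along every subsequence on which the variance of the form converges.
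\end{proof}

For $b\in\R^m$, the sum $\sum_jb_j\Yc_j$ is the centered quadratic form in the entries of $Z$ with matrix
\begin{equation}\label{eq:A}
A=N^{-1/2}\,C\otimes\sum_{j=1}^mb_j\bar u_ju_j^\tran .
\end{equation}
It satisfies $\|A\|_F=O(1)$ and $\|A\|=O(n^{-1/2})$.

\subsection{Proof of Theorem~\ref{th:general}}
Choose $\delta_n\to0$, with $\delta_n\ge n^{-1/4}$, so slowly that $\delta_n^{-4}\E|\xi|^4\ind_{|\xi|>\delta_n\sqrt n}\to0$. Truncate at $\tau_n=\delta_n\sqrt n$. Then $n^2\tail(\tau_n^2)\to0$, $\vartheta_n=o(\delta_n^2/n)$ and $\kappa_n=O(1)$.

We check the hypotheses of Theorem~\ref{th:exp} for $\hat Z$. Since $\beta_2^2\le K\tr\Gamma=o(N)$, \ref{B1} holds. An $N\times n$ matrix of i.i.d.\ standardized entries, bounded by $o(\sqrt n)$ and with bounded fourth moment, has norm at most $K\sqrt n$ with overwhelming probability (\cite{YBK}; see \cite[(1.9a)]{BS}). Thus $\|\hat X\Pi^\perp\|^2\le Kt_{q_n+1}$ with overwhelming probability, and \ref{B2} holds if $q_n\to\infty$ slowly enough. Finally, \ref{B3} holds with $\omega_n=1$.

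By Theorem~\ref{th:exp} and \eqref{eq:trunc}, $\Lambda_m(\Gamma)=(\Yc_j(\hat Z))_{j\le m}+o_P(1)$. For the matrix \eqref{eq:A} one has $\sigma_A^2=b^\tran\Sigma b$. Lemma~\ref{lem:clt} and the Cram\'er--Wold device give the result along every subsequence on which the bounded matrices $\Sigma$ converge. This suffices. \qed

\subsection{Sufficiency in Theorems~\ref{th:lln} and~\ref{th:main}}
We use Tropp's matrix Bennett inequality \cite[Theorem~6.1]{Tropp}, applied to the Hermitian dilation, in the following form. Let $Z$ have i.i.d.\ centered entries, bounded by $\tau$ and of variance at most one. Let $B$ be positive semi-definite. If
$$R\ge\tau\big(\|C\|\max_kB_{kk}\big)^{1/2}\qquad\text{and}\qquad\sigma^2\ge\max\big(\|C\|\tr B,\ \|B\|\tr C\big),$$
then for all $t>0$,
\begin{equation}\label{eq:bennett}
\P\big(\|C^{1/2}ZB^{1/2}\|\ge t\big)\le(N+n)\left(\frac{e\sigma^2}{Rt}\right)^{t/R}.
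\end{equation}

\begin{lemma}\label{lem:toepB}
In the Toeplitz case, suppose that $\tau_n^2=o(nh_n)$ and $\kappa_n=o(h_n^2)$. Then \ref{B1}--\ref{B3} hold with $\omega_n=n^{-1}+h_n^{-2}$. In particular, the error term in Theorem~\ref{th:exp} is $o_P(1+\sqrt{\kappa_n/n})$.
\end{lemma}

\begin{proof}
Since $\Gamma_{kk}=\gamma(0)/h_n$, \ref{B1} holds. Take $b=\min(\rho,1-\rho)/2$ and $q_n=\lceil n^b\rceil$. Then
$$\varepsilon_n\le Kq_n(h_n^{-1}+h_n/n)\le n^{-b+o(1)},$$
and \ref{B3} follows from Items 2 and 3 of Proposition~\ref{prop:toep}. Now apply \eqref{eq:bennett} with $B=\Gamma\Pi^\perp/N$ and $t=\epsilon$. By Item 1, we may take $\sigma^2=n^{-c}$. By \ref{B1}, any fixed $R>0$ is admissible for large $n$. The resulting bound is $O(n^{1-c\epsilon/R})$. As $R$ is arbitrarily small, \ref{B2} holds.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $b_n$ be regularly varying with index $\varrho\in(1,2)$, and suppose that $n^2\tail(b_n)\to0$. Then there is $\tau_n\ge\sqrt n$ with $\tau_n^2=o(b_n)$ such that
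$$n^2\tail(\tau_n^2)\to0,\qquad \vartheta_n=o(b_n/n^2),\qquad \kappa_n=o(b_n^2/n^2).$$
\end{lemma}

\begin{proof}
Let $\psi$ be the power $-2$ of an asymptotic inverse of $(b_n)$. It is regularly varying with index $-2/\varrho\in(-2,-1)$, and $\psi(b_n)\sim n^{-2}$. Since $\tail$ is monotone and $b_{n+1}\sim b_n$, we have $\tail=o(\psi)$. By Karamata's theorem, as $x\to\infty$,
$$\E|\xi|^2\ind_{|\xi|^2>x}=x\tail(x)+\int_x^\infty\tail(y)\dd y=o(x\psi(x)),\qquad \E|\xi|^4\ind_{|\xi|^2\le x}\le2\int_0^xy\tail(y)\dd y=o(x^2\psi(x)).$$
So the three estimates hold for $\tau_n^2=\epsilon b_n$ with any fixed $\epsilon>0$. They persist if $\epsilon$ tends to zero slowly enough.
\end{proof}

\paragraph{Theorem~\ref{th:lln}, (a)$\Rightarrow$(b).}
Truncate at the level given by Lemma~\ref{lem:tail} for $b_n=nh_n$. Lemma~\ref{lem:toepB} and Theorem~\ref{th:exp} give $\|\hat X^*\hat X-\Gamma\|\cvprob0$. By \eqref{eq:trunc}, $\|X^*X-\Gamma\|\cvprob0$, and (b) follows from Weyl's inequality.

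\paragraph{Theorem~\ref{th:main}, (a)$\Rightarrow$(b).}
The sequence $b_n=n\min(\sqrt n,h_n)$ is regularly varying with index $\min(3/2,2-\rho)$. Lemma~\ref{lem:tail} gives
$$\tau_n^2=o(nh_n),\qquad \vartheta_n=o(n^{-1/2}),\qquad \kappa_n=o(\min(n,h_n^2)).$$
By Lemma~\ref{lem:toepB}, Theorem~\ref{th:exp} and \eqref{eq:trunc}, $\Lambda_m(T)=(\Yc_j(\hat Z))_{j\le m}+o_P(1)$.

For the matrix \eqref{eq:A}, Proposition~\ref{prop:toep} gives $\sum_aA_{aa}^2=O(\omega_n)$. The diagonal part of the form thus has variance $O(\kappa_n\omega_n)=o(1)$. Lemma~\ref{lem:clt} applies to the off-diagonal part. Since the $u_j$ are real and orthonormal, the variance it provides is $(m_2+|\E\xi^2|^2\tilde m_2)\|b\|^2+o(1)$. We conclude as before by the Cram\'er--Wold device. \qed

\section{Proof of necessity in Theorems~\ref{th:lln} and~\ref{th:main}}\label{sec:nec}
In both theorems (b) clearly implies (c), so it remains to deduce (a) from (c). We are in the Toeplitz case. The idea is to plant one large entry in $Z$.

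Let $x>0$ be such that $\tail(x)>0$. Choose a position $(I,J)$ uniformly and independently of $Z$. Let $Z'$ be obtained by replacing $Z_{IJ}$ with an independent copy of $\xi$ conditioned on $|\xi|^2>x$. The density of the law of $Z'$ with respect to that of $Z$ is $\#\{(i,k):|Z_{ik}|^2>x\}/(Nn\tail(x))$. By the Cauchy--Schwarz inequality, for every Borel set $\mathcal A$ of matrices,
\begin{equation}\label{eq:plant}
\P(Z'\in\mathcal A)^2\le\P(Z\in\mathcal A)\Big(1+\frac1{Nn\,\tail(x)}\Big).
\end{equation}
Put $\zeta=Z'_{IJ}-Z_{IJ}$. The matrix corresponding to $Z'$ is $X'=X+N^{-1/2}\zeta x_Iy_J^*$. If $x\to\infty$, then $|\zeta|^2\ge x/4$ with high probability. Since $\E C_{II}=1$, we also have $\P(C_{II}\ge1/2)\ge1/(2\|C\|)$.

\paragraph{Theorem~\ref{th:lln}, (c)$\Rightarrow$(a).}
Suppose that $\|X\|\le K_0$ with high probability, and take $x=Mnh_n$. With probability bounded away from zero,
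$$\|X'-X\|^2=\frac{|\zeta|^2C_{II}\gamma(0)}{Nh_n}\ge\frac{M\gamma(0)n}{8N}.$$
Fix $M$ so large that the right side exceeds $4K_0^2$. Then $\P(\|X'\|>K_0)$ is bounded away from zero, whereas $\P(\|X\|>K_0)\to0$. By \eqref{eq:plant}, $n^2\tail(Mnh_n)\to0$. Lemma~\ref{lem:tail} with $b_n=Mnh_n$ now gives (a).

\paragraph{Theorem~\ref{th:main}, (c)$\Rightarrow$(a).}
Since $\theta'_n$ and $\sigma_n$ are bounded, condition (c) of Theorem~\ref{th:lln} holds. Hence $n^2\tail(nh_n)\to0$ and $\|X^*X-\Gamma\|\cvprob0$. If $\rho>1/2$, this is already \eqref{eq:tail}. Let $\rho\le1/2$. We must show that $y^{4/3}\tail(y)\to0$ as $y\to\infty$.

Suppose instead that $\limsup y^{4/3}\tail(y)>\ell>0$. Fix $M>0$ and take $x=Mn^{3/2}$. By monotonicity of $\tail$, there is a subsequence along which
$$Nn\,\tail(x)\ge r\ell M^{-4/3}.$$
We work along it. Let $v$ be a unit top eigenvector of $X^*X$. Its phase can be chosen so that $\|\Gamma^{1/2}v-u_1\|\cvprob0$. Computing second moments over $(I,J)$, conditionally on $Z$, we get
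$$\sqrt n\,|y_J^*v-u_{1,J}|=o_P(1),\qquad |x_I^*Xv|=O_P(n^{-1/2}).$$
By the Paley--Zygmund inequality and Proposition~\ref{prop:toep},
$$\P(nu_{1,J}^2\ge1/2)\ge(4n\|u_1\|_4^4)^{-1}\ge c .$$
So there is $c_1>0$, independent of $M$, such that with probability at least $c_1-o(1)$ we have $C_{II}\ge1/2$, $|y_J^*v|^2\ge1/(4n)$ and $|\zeta|^2\ge x/4$.

On this event, the number $D=N^{-1/2}|\zeta||y_J^*v|$ satisfies $D^2\ge M\sqrt n/(16N)$. After removing an event of probability $o(1)$, we therefore also have $|x_I^*Xv|\le D/8$. Then
$$\|X'\|^2\ge\|X'v\|^2\ge\|X\|^2+C_{II}D^2-2D|x_I^*Xv|\ge\|X\|^2+\frac{D^2}4\ge\|X\|^2+\frac{2c_2M}{\sqrt N},$$
where $c_2>0$ does not depend on $M$. Thus, with probability at least $c_1-o(1)$, one of $Z,Z'$ lies in the set
$$\mathcal A=\big\{\sqrt N\,\big|\|X\|^2-\theta_n'\big|\ge c_2M\big\}.$$
By (c), $\limsup\P(Z\in\mathcal A)\le2e^{-c_3M^2}$, where $c_3>0$ does not depend on $M$. Combining this with \eqref{eq:plant}, we obtain
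$$c_1^2\le8e^{-c_3M^2}\Big(1+\frac{M^{4/3}}{r\ell}\Big)\qquad\text{for every }M>0 .$$
This is false for large $M$. \qed

\section{Proof of Theorem~\ref{th:heavy}}\label{sec:heavy}
Here $\tail$ is regularly varying with index $-\nu\in(-2,-1)$. The sequence $n^2\tail(d_n)$ stays between two positive constants, and $d_n=n^{4/\alpha+o(1)}$.

\paragraph{Item 1.}
The hypothesis implies $\rho<1/2$ and $n^{3/2+c}\le d_n\le n^{1-c}h_n$ for large $n$. Take $\Gamma=T_n/h_n$, and truncate at $\tau_n^2=Md_n$ with $M$ fixed. Karamata's theorem gives, for large $n$,
$$\kappa_n\le K_Md_n^2/n^2,\qquad \vartheta_n\le KM^{1-\nu}d_n/n^2,\qquad Nn\,\tail(\tau_n^2)\le KM^{-\nu}.$$
By \eqref{eq:thetam}, $\theta_j-1=O(1/h_n)=o(d_n/n^2)$. Lemma~\ref{lem:toepB} and Theorem~\ref{th:exp} therefore yield $\lambda_j(\hat X^*\hat X)=\|\hat Xu_j\|^2+o_P(d_n/n^2)$. Using \eqref{eq:trunc} and letting $M\to\infty$, we get the same relation for $X$.

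The off-diagonal part of the quadratic form $\|Xu_j\|^2$ has variance $O(1/N)$, and is thus negligible. For $b\in\R^m$ put $g_n(x)=n\sum_jb_ju_{j,\lceil nx\rceil}^2$. We obtain
$$\frac{Nn}{d_n}\sum_jb_j\Big(\frac{\lambda_j(X^*X)}{t_j}-1\Big)=\frac1{d_n}\sum_{i,k}C_{ii}\,g_n(k/n)\,(|Z_{ik}|^2-1)+o_P(1).$$
By Propositions~\ref{prop:known} and~\ref{prop:toep}, $g_n$ converges in $L^1$ to $g=\sum_jb_jf_j^2$, and is bounded in $L^2$. In particular $\|g_n\|_\infty\le K\sqrt n=o(d_n)$.

For small $t$, let $\chi(t)=\log\E e^{\im t(|\xi|^2-1)}$. As $|\xi|^2$ is in the domain of attraction of a $\nu$-stable law, $\chi(t)\sim\Psi(\pm1)\tail(1/|t|)$ when $t\to0^\pm$ \cite[Theorem~2.6.5]{IL}. So $\chi(t/d_n)/\tail(d_n)\to\Psi(t)$ locally uniformly. Since $1<\nu<4/3$, Potter's bounds show that this ratio is at most $K(|t|+|t|^{3/2})$ in modulus for $|t|\le K\sqrt n$. By uniform integrability, the logarithm of the characteristic function of the last sum, evaluated at $1$, is
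$$n\sum_i\int_0^1\chi\Big(\frac{C_{ii}g_n(x)}{d_n}\Big)\dd x=n\,\tail(d_n)\sum_iC_{ii}^\nu\int_0^1\Psi(g(x))\dd x+o(1).$$
It converges to $\int_0^1\Psi(g(x))\dd x$, which is the corresponding quantity for $\int_0^1g\dd\mathcal L$.

\paragraph{Item 2.}
We separate large and small entries, as in \cite{ABP}. Now $nh_n\le n^{-c}d_n$. Put $Y(Z)=d_n^{-1/2}C^{1/2}ZT_n^{1/2}$, so that $YY^*=NS_N(T)/d_n$. For $\epsilon>0$ write $Z=Z'+Z''$, where $Z''$ keeps the entries with $|Z_{ik}|^2>\epsilon d_n$.

Apply \eqref{eq:bennett} to $Z'-\E Z'$, with $B=T_n/d_n$, $\sigma^2=Kn^{-c}$, $R=K\sqrt\epsilon$ and $t=2R/c$. The bound tends to zero. The entries of $\E Z'$ are $O(\sqrt{d_n}/n^2)$, so $\|Y(\E Z')\|=O(\sqrt{h_n}/n)$. Hence $\|Y(Z')\|\le K\sqrt\epsilon$ with high probability, where $K$ does not depend on $\epsilon$.

The number of nonzero entries of $Z''$ is tight, and so are their values divided by $\sqrt{d_n}$. Their positions are uniformly distributed. For two such positions $(I,J)$ and $(I',J')$, we have $\E|C_{II'}|^2=O(1/N)$. We also have $\gamma(J-J')\cvprob0$, because $\gamma$ vanishes at infinity. The Gram matrices of the corresponding vectors $C^{1/2}e_I$, and of the vectors $T_n^{1/2}e_J$, are thus diagonal up to $o_P(1)$. It follows that the squared singular values of $Y(Z'')$ are, up to $o_P(1)$, the numbers $\gamma(0)C_{ii}|Z''_{ik}|^2/d_n$.

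Letting $\epsilon\to0$, we see that $N\lambda_j(S_N(T))/(\gamma(0)d_n)$ differs by $o_P(1)$ from the $j$th largest of the independent variables $C_{ii}|Z_{ik}|^2/d_n$. These variables are uniformly negligible, and the expected number of them exceeding $x>0$ tends to $x^{-\nu}$. Their point process therefore converges to $\{E_j^{-1/\nu}\}_{j\ge1}$. \qed

\appendix
\section{Proof of \eqref{eq:gauss}}\label{app}
By the Gaussian Poincar\'e inequality, \eqref{eq:grad} and Lemma~\ref{lem:Xi}, $\var\Phi(G)=o(1/N)$. It is thus enough to show that, for $Z=G$,
\begin{equation}\label{eq:gaussP}
\lambda:=\lambda_j(XX^*)=Q+t_j(\theta_j-1)+o_P(N^{-1/2}).
\end{equation}
This expansion is essentially the Gaussian case of \cite[Section~5]{Tian}. We prove it here because \ref{A2} and \ref{A3} are slightly weaker than the assumptions made there.

By unitary invariance we may take $C$ and $\Gamma$ diagonal. Let $Y$ be $X$ without its $j$th column, and let $y=N^{-1/2}C^{1/2}Ge_j$. Then $XX^*=YY^*+t_jyy^*$, $Q=t_j\|y\|^2$, and $y$ is independent of $Y$. Put $z=t_j\theta_j+\im/N$ and
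$$R=(z-YY^*)^{-1},\qquad \tilde R=I+Y^*RY,\qquad g=\frac1N\tr CR,\qquad \tilde g=\frac1N\sum_{k\ne j}t_k\tilde R_{kk}.$$
Since $\|\Delta\|\cvprob0$, we have $\lambda_j(Y^*Y)\cvprob a_{j+1}$, and $\lambda_{j-1}(Y^*Y)\cvprob a_{j-1}$ if $j>1$. The singular values of $Y$ are $KN^{-1/2}$-Lipschitz functions of $G$. By Gaussian concentration, the spectrum of $YY^*$ is at distance at least $2\eta$ from $a_j$ with overwhelming probability. As $\|R\|\le N$ always, every moment of $\|Y\|$, $\|R\|$ and $\|\tilde R\|$ is bounded. The Poincar\'e inequality then gives $\var g+\var\tilde g=O(N^{-2})$.

Integration by parts gives $\E[Y_{ik}(Y^*R)_{ki}]=N^{-1}c_it_k\E[R_{ii}\tilde R_{kk}]$. Summing over $k$, or over $i$, and using the variance bounds, we get
$$(z-c_i\E\tilde g)\,\E R_{ii}=1+O(1/N),\qquad (1-t_k\E g)\,\E\tilde R_{kk}=1+O(1/N),$$
uniformly in $i$ and $k\ne j$. Since $\E\tilde g=O(\tr\Gamma/N)\to0$, the first relation gives $\E g=1/t_j+o(1)$. So the numbers $|1-t_k\E g|$ are bounded away from zero, and
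$$\E g=\frac1N\sum_i\frac{c_i}{t_j\theta_j-c_i\E\tilde g}+O(1/N),\qquad \E\tilde g=\frac1N\sum_{k\ne j}\frac{t_k}{1-t_k\E g}+O(1/N).$$
By \eqref{eq:theta}, the pair $(1/t_j,\,t_jz_j)$ solves these equations without the error terms. Subtracting, we find
$$|\E g-1/t_j|\le K|\E\tilde g-t_jz_j|+K/N,\qquad |\E\tilde g-t_jz_j|\le K\frac{\tr\Gamma}N|\E g-1/t_j|+K/N .$$
Hence $g=1/t_j+O_P(1/N)$.

With high probability, $R_\lambda=(\lambda-YY^*)^{-1}$ exists and has bounded norm. The eigenvalue equation then reads $y^*R_\lambda y=1/t_j$, and so
\begin{equation}\label{eq:secular}
y^*Ry-1/t_j=(\lambda-z)\,y^*RR_\lambda y .
\end{equation}
Write $R=z^{-1}(I+RYY^*)$, and similarly for $R_\lambda$. Since $\E\|Y\|_F^2\le\tr\Gamma$, we have $\|RYY^*\|_F^2=o_P(N)$. By \eqref{eq:qf}, applied conditionally on $Y$,
$$y^*Ry=g+z^{-1}(\|y\|^2-1)+o_P(N^{-1/2}).$$
Moreover $\|y\|^2-1=O_P(N^{-1/2})$ and $\E\|Y^*y\|^2\le K\tr\Gamma/N\to0$, so that $y^*RR_\lambda y=t_j^{-2}+o_P(1)$. Substituting in \eqref{eq:secular} gives $\lambda-z=t_j(\|y\|^2-1)+o_P(N^{-1/2})$, which is \eqref{eq:gaussP}. \qed

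\end{document}
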